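# Explicit entropy-stable schemes for multiphase Baer–Nunziato models, and their convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed-form finite volume scheme for the Baer–Nunziato model with energy equations, for any number of phases, any space dimension and any relative velocity. It preserves admissibility and satisfies a whole family of fully discrete entropy inequalities in each phase. Its wave speed is explicit, asymptotically sharp, and bounded independently of the volume fractions. A second scheme satisfies a fully discrete mixture entropy inequality for general interfacial closures. For the Rusanov-type form of both schemes, we prove first-order convergence in the maximum norm to smooth non-resonant solutions.

## 1. Introduction

### Previous results

Coquel, Hérard and Saleh [1] treat the one-dimensional two-phase model with the classical interfacial closure. Their scheme is conservative and positive. It satisfies one fully discrete entropy inequality per phase, provided the relaxation parameters satisfy Whitham's condition in the relaxation Riemann solution. At each face it solves a nonlinear equation, inside a search loop for these parameters. It requires a subsonic wave ordering, so the numerical sound speed must exceed the relative velocity of the phases. The extension to sonic and supersonic flows is left open.

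Saleh [2] extends that solver to $N$ barotropic phases, again with an iteration and the subsonic restriction, and announces a version with energy equations. Renac [3] and Coquel, Marmignon, Rai and Renac [4] construct high-order methods. The method of [4] covers two stiffened gases and several closures. Its entropy inequality is semi-discrete, and its positivity result concerns volume fractions and partial densities.

I know of no convergence theorem for a scheme for this model. General error estimates such as [5] need conservation form and a strictly convex entropy. Here the system is nonconservative and the physical entropy is degenerate.

### What is new

1. **Theorem 1** gives the conclusions of the main theorem of [1] for $N$ phases on polyhedral meshes, with no iteration, no wave-ordering condition and no implicit condition on parameters. It adds all generalized phasic entropy inequalities, a minimum entropy principle, and a wave-speed bound that is uniform as any of the phases vanish.
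2. **Theorem 2** gives positivity and a fully discrete entropy inequality for a general family of closures, including all those of [4].
3. **Theorem 3** proves convergence with an error estimate. No bound on the numerical solution is assumed.
4. **Proposition 4** shows that the usual discretization of the nonconservative terms violates the entropy inequality, however large the Rusanov viscosity and however small the time step.

The schemes are first order. No convergence to discontinuous solutions is claimed.

The construction uses the framework of [6], the Suliciu solver with explicit speeds [7], and the passage from Lagrangian to Eulerian solvers [8]. Acoustic treatments of the two-phase coupling appear in [9, 10]. The convergence proof follows Strang's method [11]. The symmetrization it uses is in the spirit of [12].

## 2. Setting and results

### Thermodynamics

The phases are indexed by $k=0,\dots,N-1$, with $N\ge2$. Each has a smooth internal energy $e_k(\tau,s)>0$, defined for $\tau=1/\rho>b_k\ge0$ and $s>s_k^-\ge-\infty$. We assume that its Hessian is positive definite and that $T=\partial_se>0$. Put

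$$p=-\partial_\tau e,\qquad \zeta=\rho c=(\partial_\tau^2e)^{1/2},\qquad E=e+|\mathbf u|^2/2 .$$

Here $s$ is the physical entropy, whose sign is opposite to that used in [1]. An example is the Noble–Abel stiffened gas (NASG),

$$e=C(\tau-b)^{1-\gamma}\exp(s/c_v)+p_\infty(\tau-b),$$

which includes ideal and stiffened gases.

Let $Y_k=(\tau_k,1,\mathbf u_k,E_k)$, $W_k=\alpha_k\rho_kY_k$ and $U=(W_k)_k$. Call $Y_k$ *admissible* if it comes from a point $(\tau,s)$ of the domain of $e_k$. Let $\Omega$ be the set of $U$ with all $Y_k$ admissible, all $\alpha_k>0$ and $\sum_k\alpha_k=1$. In $\Omega$, the densities, internal energies, temperatures and squared sound speeds are positive.

The function $e(\tau,\cdot)$ increases to $+\infty$. Hence $Y$ is admissible with entropy at least $s_0>s^-$ if and only if

$$\tau>b\quad\text{and}\quad E\ge|\mathbf u|^2/2+e(\tau,s_0).$$

It follows that $\Omega$ and its subsets $\{s_k\ge s_0\}$ are convex, and that $s$ is strictly concave in $Y$. For concave nondecreasing $\phi$, the function $\alpha_k\rho_k\phi(s_k)$ is concave and homogeneous of degree one in $W_k$, hence superadditive.

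### The model

In $d$ space dimensions the equations are

$$\partial_tW_k+\operatorname{div}F_k=(-\mathbf v\cdot\nabla\alpha_k,\ 0,\ \mathbf f_k,\ \mathbf v\cdot\mathbf f_k).\tag{1}$$

For a unit vector $\mathbf n$, write $u_k=\mathbf u_k\cdot\mathbf n$. The flux is

$$F_k\cdot\mathbf n=\alpha_k\big(\rho_ku_kY_k+\Phi(p_k,u_k)\big),\qquad \Phi(p,u)=(-u,0,p\mathbf n,pu).$$

Given smooth weights $\beta_k(U)\ge0$ with sum one, the closure is

$$\mathbf v=\sum_l\beta_l\mathbf u_l,\quad \mathbf f_k=p_k\nabla\alpha_k-\omega_k\boldsymbol\Pi,\quad \boldsymbol\Pi=\sum_lp_l\nabla\alpha_l,\quad \omega_k=\frac{\beta_kT_k}{\sum_l\beta_lT_l}.$$

These are the entropy-compatible closures of [13, 14]. The *classical closure*, used in [1, 2], is $\beta=(1,0,\dots,0)$. It gives $\mathbf v=\mathbf u_0$ and $\mathbf f_k=p_k\nabla\alpha_k$ for $k\ge1$.

With $D_k=\partial_t+\mathbf u_k\cdot\nabla$, smooth solutions satisfy

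$$\begin{aligned}
D_k\rho_k+\rho_k\operatorname{div}\mathbf u_k&=-(\rho_k/\alpha_k)(\mathbf u_k-\mathbf v)\cdot\nabla\alpha_k,\\
D_k\mathbf u_k+\tau_k\nabla p_k&=-\omega_k\boldsymbol\Pi/(\alpha_k\rho_k),\\
\alpha_k\rho_kT_kD_ks_k&=\omega_k(\mathbf u_k-\mathbf v)\cdot\boldsymbol\Pi .
\end{aligned}\tag{2}$$

Thus the mixture entropy is conserved for every $\beta$. For the classical closure, each $\alpha_k\rho_k\phi(s_k)$ is conserved.

### The schemes

Take a polyhedral mesh of $\mathbb R^d$ or of the torus. The face between cells $K$ and $K'$ has area $|KK'|$ and unit normal $\mathbf n_{KK'}$ pointing out of $K$. Orient each face by a normal $\mathbf n$, pointing from a state $U_L$ to a state $U_R$. Write

$$\Delta g=g_R-g_L,\qquad \delta_k=\Delta\alpha_k,\qquad \sigma_k=\alpha_{k,L}+\alpha_{k,R}.$$

A *face solver* gives a speed $\lambda>0$ and states $U^-,U^+$ such that

$$\lambda(U^-+U^+)=\lambda(U_L+U_R)-\Delta F\cdot\mathbf n+S.\tag{3}$$

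Here $S=(S_k)_k$ must have zero mass components and satisfy $\sum_kS_k=0$.

The solver is *consistent* if the following hold locally uniformly as $\Delta U\to0$:

- $U^\pm=U_L+O(|\Delta U|)$;
- up to $O(|\Delta U|^2)$, $S$ is the right side of (1) at $U_L$, with $\nabla\alpha_l$ replaced by $\delta_l\mathbf n$.

The solver is *averaged* if $U^-=U^+$. It is then determined by $S$ and $\lambda$, and its conservative part is Rusanov's flux.

Let $U_{KK'}$ be $U^-$ if $K$ is the left cell, and $U^+$ otherwise. The scheme and its CFL condition are

$$U_K^{n+1}=U_K^n+\frac{\Delta t}{|K|}\sum_{K'}|KK'|\,\lambda_{KK'}(U_{KK'}-U_K^n),\tag{4}$$

$$\Delta t\sum_{K'}|KK'|\,\lambda_{KK'}\le|K|.\tag{5}$$

On a uniform one-dimensional grid, (5) allows the Courant number $1/2$, as in [1].

A *discrete entropy inequality* for an entropy $\eta$ with flux $\boldsymbol\Psi$ means

$$\eta(U_K^{n+1})\ge\eta(U_K^n)-\frac{\Delta t}{|K|}\sum_{K'}|KK'|\,Q_{KK'}.\tag{6}$$

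The two-point flux must satisfy $Q_{KK'}=-Q_{K'K}$, and must equal $\boldsymbol\Psi(U)\cdot\mathbf n_{KK'}$ when both states are $U$.

### Main results

**Theorem 1 (classical closure).** Section 4 defines in closed form two consistent face solvers, one *sharp* and one averaged, for all $U_L,U_R\in\Omega$. For either solver, if all $U_K^n\in\Omega$ and (5) holds, then:

1. All $U_K^{n+1}\in\Omega$. The phasic masses, total momentum and total energy are discretized conservatively.
2. Inequality (6) holds for $\eta=\alpha_k\rho_k\phi(s_k)$ and $\boldsymbol\Psi=\eta\mathbf u_k$, for every $k$ and every concave nondecreasing $\phi$.
3. The value $s_{k,K}^{n+1}$ is at least the minimum of $s_k^n$ over $K$ and its neighbours. The value $\alpha_{k,K}^{n+1}$ lies between the extreme values of $\alpha_k^n$ on these cells.

With the default parameters of Section 4, the following also hold.

4. If the states $(\tau_k,\mathbf u_k,s_k)_{L,R}$ lie in a compact set $\mathcal C$, then $\lambda$ is bounded by a constant depending only on $\mathcal C$, $N$ and the equations of state. The bound is independent of all volume fractions.
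5. For every relative velocity, $\lambda=\max_k(|u_{k,L}|+c_{k,L})+O(|\Delta U|)$, locally uniformly in $\Omega$.
6. The sharp solver preserves contacts at rest exactly. These are the jumps with all $u_k=0$, $\Delta p_k=0$ for $k\ge1$, and $\Delta\sum_k\alpha_kp_k=0$.

**Theorem 2 (general closure).** For any weights $\beta$, formula (14) defines a smooth source $S$ and a consistent averaged solver. Suppose that at every face the states $(\tau_k,\mathbf u_k,s_k)_{L,R}$ lie in a compact set $\mathcal C$, and that

$$\max_l|\delta_l|\le\vartheta\min_l\sigma_l.\tag{7}$$

There is $\lambda_0$, depending only on $\mathcal C$, $\vartheta$, $N$ and the equations of state, with the following property. If $\lambda\ge\lambda_0$ and (5) holds, then conclusion 1 of Theorem 1 holds, and (6) holds for

$$\eta=\sum_k\alpha_k\rho_ks_k,\qquad \boldsymbol\Psi=\sum_k\alpha_k\rho_ks_k\mathbf u_k .$$

One may choose $\mathcal C$ and $\vartheta$ face by face, so all admissible data are covered. For $N=2$, (7) always holds with $\vartheta=1$, so $\lambda_0$ is independent of the volume fractions.

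**Theorem 3 (convergence).** Let $U\in C^\infty([0,t_*]\times\mathbb T^d;\Omega)$ solve (1). Assume non-resonance:

$$|(\mathbf u_k-\mathbf v)\cdot\boldsymbol\xi|\ne c_k\quad\text{for all }k,\ t,\ x\text{ and }|\boldsymbol\xi|=1.\tag{8}$$

Use the averaged scheme of Theorem 1 (for the classical closure) or of Theorem 2. Take a uniform grid of size $h$, with $\Delta t=\nu h$ and $U_j^0=U(0,x_j)$. Take $S$ and $\lambda$ smooth near the diagonal $U_L=U_R$. Let $\lambda_l$ be the speed at $U_L=U_R=U(t,x)$ in the $l$-th coordinate direction $\mathbf e_l$, and suppose

$$\lambda_l>\max_k(|\mathbf u_k\cdot\mathbf e_l|+c_k),\qquad 2\nu\sum_l\lambda_l<1.\tag{9}$$

Then, for small $h$, condition (5) holds at every step, and

$$\max_{n\Delta t\le t_*}\ \max_j|U_j^n-U(n\Delta t,x_j)|\le Ch .$$

Smooth choices of $S$ and $\lambda$ that satisfy the first inequality in (9) are given in Sections 4 and 5. For $d=1$, (8) allows subsonic and supersonic relative velocities. For $d\ge2$, it means $|\mathbf u_k-\mathbf v|<c_k$.

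## 3. Reduction to one face

**Lemma A.** Assume (3), (5) and $U^\pm\in\Omega$ at every face. Then conclusion 1 of Theorem 1 holds. If, in addition, $\eta$ is concave and every face satisfies

$$\lambda\big(\eta(U^-)+\eta(U^+)\big)\ge\lambda(\eta_L+\eta_R)-\Delta\boldsymbol\Psi\cdot\mathbf n,\tag{10}$$

then a consistent solver satisfies (6).

*Proof.* By (5), the update (4) is a convex combination of points of $\Omega$.

Since $\sum_{K'}|KK'|\mathbf n_{KK'}=0$, the scheme has the outgoing fluxes

$$\mathcal F_{KK'}=F(U_K)\cdot\mathbf n_{KK'}+\lambda(U_K-U_{KK'}).$$

By (3), $\mathcal F_{KK'}+\mathcal F_{K'K}=-S$. This gives conservation.

Jensen's inequality gives (6) with $Q_{KK'}$ replaced by

$$\tilde Q_{KK'}=\boldsymbol\Psi(U_K)\cdot\mathbf n_{KK'}+\lambda\big(\eta(U_K)-\eta(U_{KK'})\big).$$

Inequality (10) says that $\tilde Q_{KK'}+\tilde Q_{K'K}\le0$. Hence $Q_{KK'}=\frac12(\tilde Q_{KK'}-\tilde Q_{K'K})$ is at least $\tilde Q_{KK'}$, and it has the required properties. ∎

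## 4. Proof of Theorem 1

The index $i$ takes the values $L$ and $R$. We omit $k$ when only one phase is involved.

### 4.1 An explicit subcharacteristic condition

**Lemma B.** Each phase has a smooth function $\Gamma(\tau,s)>0$ such that $a\ge\zeta+\Gamma|\psi|$ implies

$$\tau-\psi/a>b,\qquad e(\tau-\psi/a,s)\le e(\tau,s)+p\psi/a+\psi^2/2 .$$

For NASG one can take $\Gamma=(\gamma+1)/(2(\tau-b))$.

*Proof.* By Taylor's formula, it suffices to show that $\tau'>b$ and $\zeta(\tau',s)\le a$ whenever $|\tau'-\tau|\le|\psi|/a$.

Let $\ell=(\tau-b)/2$ and $\Lambda=\max_{|\tau'-\tau|\le\ell}|\partial_\tau\zeta(\tau',s)|$. Take any smooth $\Gamma\ge\max(1/\ell,\Lambda/\zeta)$. Then $|\psi|/a\le\ell$ and $\zeta(\tau',s)\le\zeta+\Lambda|\psi|/\zeta\le a$.

For NASG, $\zeta$ is proportional to $(\tau-b)^{-G}$ with $G=(\gamma+1)/2>1$. The number $t=|\psi|/(a(\tau-b))$ satisfies $Gt\le1-\zeta/a$, so $t<1$. Bernoulli's inequality gives

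$$\zeta(\tau',s)\le\zeta(1-t)^{-G}\le\zeta/(1-Gt)\le a.\qquad∎$$

### 4.2 A linear acoustic problem

Let $z_k(\tau,s)>0$ be smooth reference impedances. The default is $z_k=\zeta_k$; only conclusion 5 uses this choice. For $\kappa>0$, set $a_{k,i}=\kappa z_{k,i}$. Put $r_0=g_0=0$, and for $k\ge1$ put

$$r_k=(a_L+a_R)\frac{(|\delta_k|-\sigma_0)_+}{\sigma_k^2},\qquad g_k=\Big(\frac{a_L}{\alpha_L}+\frac{a_R}{\alpha_R}+r_k\Big)^{-1}.$$

The resistance $r_k$ vanishes near the diagonal, and vanishes identically if $N=2$. Its purpose is to keep the solver bounded when phase $0$ disappears.

For a trial velocity $v$, define

$$\begin{aligned}
J_k(v)&=g_k\big[p_L-p_R+a_L(u_L-v)+a_R(u_R-v)\big],\\
f_k(v)&=\Delta(\alpha p)-\alpha_La_L(u_L-v)-\alpha_Ra_R(u_R-v)+(a_L+a_R)J_k(v),
\end{aligned}$$

and

$$u_i^*=v+J/\alpha_i,\qquad \psi_L=u_L-u_L^*,\qquad \psi_R=u_R^*-u_R,\qquad p_i^*=p_i+a_i\psi_i .$$

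We have $J_0=0$, and $p_L^*-p_R^*=rJ$ for $k\ge1$. Therefore every phase satisfies

$$\Delta(\alpha u^*)=v\delta,\qquad \Delta(\alpha p^*)=f,\qquad \Delta(\alpha p^*u^*)=vf-rJ^2.\tag{11}$$

The force is affine in $v$: $f_k(v)=f_k(0)+\mu_kv$, where

$$\mu_k=\alpha_La_L+\alpha_Ra_R-g_k(a_L+a_R)^2 .$$

Clearly $\mu_0>0$. For $k\ge1$, expanding gives

$$\mu_k=g_k\Big[\frac{a_La_R\,\delta_k^2}{\alpha_L\alpha_R}+r_k(\alpha_La_L+\alpha_Ra_R)\Big]\ge0.\tag{12}$$

We choose

$$v=-\frac{\sum_kf_k(0)}{\sum_k\mu_k},\qquad S_k=(-v\delta_k,\ 0,\ f_k\mathbf n,\ vf_k),\quad f_k=f_k(v).$$

Then $\sum_kf_k=0$, and so $\sum_kS_k=0$.

**Choice of $\kappa$ and $\lambda$.** The quantities $v$, $J_k$, $f_k/\kappa$ and $\psi_{k,i}$ are linear in the data $(u,p/\kappa)$, with coefficients independent of $\kappa$. Hence

$$\psi=\psi'+\psi''/\kappa .$$

Here $\psi'$ is computed with $a=z$ and all $p_{k,i}$ replaced by zero. Likewise, $\psi''$ is computed with $a=z$ and all $u_{k,i}$ replaced by zero. Define

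$$\kappa'=\frac{\zeta+\Gamma|\psi'|}{z},\qquad \kappa''=\frac{\Gamma|\psi''|}{z},\qquad \kappa_*=\max_{k,i}\frac{\kappa'+\sqrt{\kappa'^2+4\kappa''}}{2}.$$

Take any $\kappa\ge\kappa_*$. Then $\kappa\ge\kappa'+\kappa''/\kappa$, so $a\ge\zeta+\Gamma|\psi|$ for all $k,i$. Next take any

$$\lambda\ge\lambda_*:=\max\Big\{|v|,\ \max_{k,i}\big(|u_{k,i}|+a_{k,i}\tau_{k,i}\big)\Big\}.$$

The defaults are $\kappa=\kappa_*$ and $\lambda=\lambda_*$. Conclusions 1–3 hold for all larger choices.

For Theorem 3, fix $\epsilon>0$. In the formulas for $\kappa_*$ and $\lambda_*$, replace $|x|$ by $\sqrt{x^2+\epsilon^2}$, and replace $\max(x,y)$ by $\frac12\big(x+y+\sqrt{(x-y)^2+\epsilon^2}\big)$. Then $S$ and $\lambda$ are smooth near the diagonal, and the first inequality in (9) holds.

### 4.3 The approximate Riemann solution

For each phase, define $Y_i^*$ by

$$\tau_i^*=\tau_i-\frac{\psi_i}{a_i},\qquad \mathbf u_i^*=\mathbf u_i+(u_i^*-u_i)\mathbf n,\qquad e_i^*=e_i+\frac{p_i\psi_i}{a_i}+\frac{\psi_i^2}{2}+q,$$

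where $q=rJ^2/(\alpha_La_L+\alpha_Ra_R)\ge0$. By Lemma B, $Y_i^*$ is admissible and $s_i^*\ge s_i$. Direct substitution gives

$$\begin{aligned}
a_L(Y_L^*-Y_L)&=\Phi(p_L,u_L)-\Phi(p_L^*,u_L^*)+(0,0,0,a_Lq),\\
a_R(Y_R^*-Y_R)&=\Phi(p_R^*,u_R^*)-\Phi(p_R,u_R)+(0,0,0,a_Rq).
\end{aligned}\tag{13}$$

We arrange these states in a volume coordinate. This is the step that removes any condition on the wave ordering.

Let $\alpha_k(\xi)=\alpha_{k,L}$ for $\xi<v$ and $\alpha_k(\xi)=\alpha_{k,R}$ for $\xi>v$. The map $y=\alpha_k(\xi)(\xi-v)$ is an increasing bijection of $\mathbb R$, with $dy=\alpha_k\,d\xi$. Set

$$y_L=\alpha_L(u_L-v-a_L\tau_L),\qquad y_R=\alpha_R(u_R-v+a_R\tau_R).$$

Whatever the relative velocity,

$$J-y_L=\alpha_La_L\tau_L^*>0,\qquad y_R-J=\alpha_Ra_R\tau_R^*>0 .$$

Let $Y$ equal $Y_L,Y_L^*,Y_R^*,Y_R$ on the four successive intervals cut out by $y_L<J<y_R$. Put $W_k(\xi)=\alpha_k(\xi)Y/\tau$. All volume fractions jump at the same point $v$, so $\mathcal U(\xi)=(W_k(\xi))_k$ lies in $\Omega$.

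The **sharp solver** takes $U^-$ and $U^+$ to be the means of $\mathcal U$ over $(-\lambda,0)$ and $(0,\lambda)$. The **averaged solver** takes both to be the mean over $(-\lambda,\lambda)$. In both cases $U^\pm\in\Omega$.

Put

$$M_L=\alpha_L\rho_L(\lambda+u_L),\qquad M_R=\alpha_R\rho_R(\lambda-u_R).$$

Since $\lambda\ge\lambda_*$, we have

$$y(-\lambda)=-\alpha_L(\lambda+v)\le y_L,\qquad y(\lambda)=\alpha_R(\lambda-v)\ge y_R .$$

The masses $\int dy/\tau$ of the four pieces within $|\xi|<\lambda$ are therefore

$$M_L-\alpha_La_L,\qquad \alpha_La_L,\qquad \alpha_Ra_R,\qquad M_R-\alpha_Ra_R .$$

Using (13) and then (11), we obtain

$$\begin{aligned}
\int_{-\lambda}^{\lambda}W_k\,d\xi&=M_LY_L+M_RY_R-\Delta\big(\alpha\Phi(p,u)\big)+\Delta\big(\alpha\Phi(p^*,u^*)\big)+(0,0,0,rJ^2)\\
&=\lambda(W_L+W_R)-\Delta F_k\cdot\mathbf n+S_k .
\end{aligned}$$

This is (3).

For $\eta=\alpha_k\rho_k\phi(s_k)$, the inequalities $s_i^*\ge s_i$ give

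$$\int_{-\lambda}^{\lambda}\eta(\mathcal U)\,d\xi\ge M_L\phi(s_L)+M_R\phi(s_R)=\lambda(\eta_L+\eta_R)-\Delta(\eta u_k).$$

Jensen's inequality yields (10), and Lemma A proves conclusions 1 and 2. Every value of $\mathcal U$ has $s_k\ge\min_is_{k,i}$ and $\alpha_k\in\{\alpha_{k,L},\alpha_{k,R}\}$. Conclusion 3 follows by convexity.

### 4.4 Consistency and conclusions 5 and 6

If $U_L=U_R$, the formulas give $v=u_0$ and $\psi'=\psi''=0$. They are smooth in $(U_L,U_R,\kappa)$ near the diagonal. So, for locally bounded $\kappa$,

$$v=u_{0,L}+O(|\Delta U|),\qquad \psi=O(|\Delta U|).$$

Near the diagonal $r_k=0$. Thus $f_k=p_{k,L}^*\delta_k$ for $k\ge1$, and $f_0=-\sum_{k\ge1}f_k$. All values of $\mathcal U$ are $U_L+O(|\Delta U|)$. This proves consistency.

With $z=\zeta$ we have $\kappa_*=1+O(|\Delta U|)$, which gives conclusion 5.

For a contact at rest, $J_k(0)=0$ and $\sum_kf_k(0)=0$. Hence $v=0$ and $\psi=0$, and $\mathcal U$ is the initial step. This is conclusion 6.

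### 4.5 The uniform bound

Assume that the $a_{k,i}$ lie in a compact subset of $(0,\infty)$, and that the $u_{k,i}$ and $p_{k,i}$ are bounded. We show that $v$ and $\psi$ are bounded independently of the volume fractions. Implied constants depend only on these bounds and on $N$.

Let $k\ge1$. Since $r\lesssim|\delta|/\sigma^2\le1/\sigma\le\sigma/(\alpha_L\alpha_R)$, we have

$$g\asymp\alpha_L\alpha_R/\sigma\le\min(\alpha_L,\alpha_R).$$

Consequently $J/\alpha_i$, $\psi_i$ and $p_i^*$ are bounded whenever the trial velocity is bounded. The same is true for $k=0$.

At the trial velocity $0$, for $k\ge1$,

$$|f_k(0)|=|\delta p_R^*-\alpha_LrJ|\lesssim|\delta_k| .$$

Also $|f_0(0)|\lesssim\sigma_0$.

Put $t_k=(|\delta_k|-\sigma_0)_+\le\sigma_k$. By (12) and the identity $\delta^2+4\alpha_L\alpha_R=\sigma^2$,

$$\mu_k\gtrsim\frac{\delta^2}{\sigma}+\frac{\alpha_L\alpha_R}{\sigma^2}t_k\ge\frac{\delta^2+\alpha_L\alpha_R}{\sigma^2}t_k\ge\frac{t_k}{4}.$$

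Since $\mu_0\gtrsim\sigma_0$, it follows that

$$\sum_k\mu_k\gtrsim\sigma_0+\sum_{k\ge1}|\delta_k|\gtrsim\sum_k|f_k(0)| .$$

So $v$ is bounded, and hence so is $\psi$.

Apply this first with $a=z$. It bounds $\psi'$ and $\psi''$, so $\kappa_*$ stays in a compact subset of $(0,\infty)$. Applying it again with $a=\kappa_*z$ bounds $\lambda_*$. This proves conclusion 4 and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We work in dimensionless variables. For each phase, put $\theta_i=\alpha_i/\sigma$ and $H=2\alpha_L\alpha_R/\sigma$, and define

$$\bar p=\sum_i\theta_ip_i,\qquad \bar u=\sum_i\theta_iu_i,\qquad 1/\bar T=\sum_i\theta_i/T_i .$$

Evaluate $\beta$ at $(U_L+U_R)/2$, and set

$$v=\sum_l\beta_l\bar u_l,\quad \bar\omega_k=\frac{\beta_k\bar T_k}{\sum_l\beta_l\bar T_l},\quad \Pi=\sum_l\bar p_l\delta_l,\quad f_k=\bar p_k\delta_k-\bar\omega_k\Pi .$$

Let $\hat p$ and $\hat u$ be the arithmetic means of the $\bar p_k$ and of the $\bar u_k$. Let $|\boldsymbol\delta|^2=\sum_l\delta_l^2$ and $\varepsilon=|\boldsymbol\delta|^2\sum_l\sigma_l^{-1}$. The source is

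$$\begin{aligned}
S_k={}&(-v\delta_k,\ 0,\ f_k\mathbf n,\ vf_k)\\
&+\varepsilon\big(\bar p_k-\hat p,\ 0,\ (\hat u-\bar u_k)\mathbf n,\ \hat u(\hat u-\bar u_k)-\hat p(\bar p_k-\hat p)\big).
\end{aligned}\tag{14}$$

It is smooth and sums to zero over $k$. It is consistent because $\varepsilon=O(|\Delta U|^2)$. The second line is a numerical relaxation of pressures and velocities.

By Lemma A, it remains to show that the averaged state $\bar U$ is in $\Omega$ and satisfies (10).

**Step 1: decomposition.** With $M_L,M_R$ as in Section 4.3, (3) reads

$$2\lambda\bar W_k=M_LY_L+M_RY_R+(X,0,P\mathbf n,Z),\qquad (X,0,P\mathbf n,Z)=S_k-\Delta(\alpha\Phi).$$

The elementary identities

$$\Delta(\alpha u)=\delta\bar u+H\Delta u,\quad \Delta(\alpha p)=\delta\bar p+H\Delta p,\quad \Delta\big(\alpha(p-\bar p)(u-\bar u)\big)=-\frac{H\delta}{2\sigma}\Delta p\,\Delta u$$

give

$$\begin{aligned}
X&=\delta(\bar u-v)+H\Delta u+\varepsilon(\bar p-\hat p),\\
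P&=-\bar\omega\Pi-H\Delta p+\varepsilon(\hat u-\bar u),\\
Z+\bar pX-\bar uP&=(\bar u-v)\bar\omega\Pi+\varepsilon I_k+\frac{H\delta}{2\sigma}\Delta p\,\Delta u,
\end{aligned}$$

where $I_k=(\bar p_k-\hat p)^2+(\bar u_k-\hat u)^2$.

Put $j_k=(\Delta p_k)^2+(\Delta u_k)^2$ and $q_k=Z+\bar pX-\bar uP+Hj_k$. Split the increments as follows:

$$\begin{gathered}
X_L=\theta_LX-H\Delta p,\qquad X_R=\theta_RX+H\Delta p,\\
P_L=\theta_LP+H\Delta u,\qquad P_R=\theta_RP-H\Delta u,\\
Z_i=-p_iX_i+u_iP_i+\theta_iq_k .
\end{gathered}$$

These sum over $i$ to $X$, $P$ and $Z$. With $V_i=(X_i,0,P_i\mathbf n,Z_i)$, we get

$$2\lambda\bar W_k=\sum_iM_i\,(Y_i+V_i/M_i).\tag{15}$$

**Step 2: the first-order entropy gain.** Let $I=\sum_kI_k$ and $\mathcal D=\varepsilon I+\sum_kH_kj_k$. Since $|\delta|\le\sigma$,

$$q_k\ge(\bar u_k-v)\bar\omega_k\Pi+\varepsilon I_k+\tfrac34H_kj_k .$$

By the definitions of $v$ and $\bar\omega_k$, we have $\sum_k(\bar u_k-v)\bar\omega_k/\bar T_k=0$. Therefore

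$$\sum_kq_k/\bar T_k\ge c_0\mathcal D,\qquad c_0=c_0(\mathcal C)>0.\tag{16}$$

**Step 3: the size of the increments.** Constants now depend on $\mathcal C$, $\vartheta$ and $N$. The definitions and (7) give

$$|\boldsymbol\delta|^2\le\varepsilon\sigma_k,\qquad |\boldsymbol\delta|+\varepsilon\lesssim\sigma_k,\qquad H_k\le2\alpha_{k,i}.$$

Moreover, $|\bar u_k-v|\le2\sqrt I$ and $|\Pi|=|\sum_l(\bar p_l-\hat p)\delta_l|\le|\boldsymbol\delta|\sqrt I$. Since $I$ and $j_k$ are bounded,

$$|X|+|P|+|q_k|\lesssim(|\boldsymbol\delta|+\varepsilon)\sqrt I+H_k\sqrt{j_k}.$$

The right side is $O(\sigma_k)$, and its square is $O(\sigma_k\mathcal D)$. Hence

$$|V_i|\lesssim\alpha_i,\qquad |V_i|^2\lesssim\alpha_i\mathcal D .$$

**Step 4: conclusion.** For large $\lambda$ we have $M_i\gtrsim\lambda\alpha_i$, so $V_i/M_i=O(1/\lambda)$. The states $Y_i+V_i/M_i$ then lie in a fixed compact convex admissible set. By (15), $\bar U\in\Omega$.

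Taylor's formula and $T\,ds=dE-\mathbf u\cdot d\mathbf u+p\,d\tau$ give

$$M_i\,s(Y_i+V_i/M_i)\ge M_is_i+\theta_iq_k/T_i-C\mathcal D/\lambda .$$

Sum over $i$ and $k$. Superadditivity and (16) yield

$$2\lambda\,\eta(\bar U)\ge\lambda(\eta_L+\eta_R)-\Delta\boldsymbol\Psi\cdot\mathbf n+(c_0-2NC/\lambda)\mathcal D .$$

This proves (10) for all $\lambda\ge\lambda_0$. ∎

The threshold is locally bounded on $\Omega\times\Omega$. A partition of unity therefore gives a smooth admissible $\lambda$ that also satisfies the first inequality in (9). To obtain only the conclusions of Theorem 2, one can double $\lambda$ until $\bar U\in\Omega$ and (10) hold. The proof shows that this terminates.

## 6. Proof of Theorem 3

Eliminate $\alpha_0$ and write (1) as $\partial_tU+\sum_lA_l(U)\partial_lU=0$. Put $A(\boldsymbol\xi)=\sum_l\xi_lA_l$.

The averaged scheme has the form $U_j^{n+1}=\mathcal H\big((U_{j+m}^n)_m\big)$, with $m\in\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_d\}$. The map $\mathcal H$ is smooth near constant states and preserves them. By (3), (4) and consistency, its partial derivatives at a constant state are

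$$C_{\pm\mathbf e_l}=\frac\nu2(\lambda_l\mp A_l),\qquad C_0=1-\nu\sum_l\lambda_l.\tag{17}$$

### 6.1 Structure of the system

Express a perturbation $dU$ of $U(t,x)$ in the variables

$$w=(d\alpha_k)_{k\ge1},\qquad y=(y_k)_k,\quad y_k=(dp_k/\zeta_k,\ d\mathbf u_k,\ ds_k).$$

This change of variables is invertible and smooth in $(t,x)$. By (2), it transforms $A(\boldsymbol\xi)$ into

$$\begin{pmatrix}\mathbf v\cdot\boldsymbol\xi&0\\ B(\boldsymbol\xi)&\mathcal E(\boldsymbol\xi)\end{pmatrix}.$$

The matrix $\mathcal E$ is symmetric and block diagonal. The blocks belonging to phase $k$ are

$$\mathcal E_k=\mathbf u_k\cdot\boldsymbol\xi+c_k\begin{pmatrix}0&\boldsymbol\xi^{T}&0\\ \boldsymbol\xi&0&0\\0&0&0\end{pmatrix},\qquad B_k=\begin{pmatrix}\varsigma_kB_k^1\\ \boldsymbol\xi B_k^2\\ \varsigma_kB_k^3\end{pmatrix},\qquad \varsigma_k=(\mathbf u_k-\mathbf v)\cdot\boldsymbol\xi .$$

The row vectors $B_k^1,B_k^2,B_k^3$ are smooth and independent of $\boldsymbol\xi$.

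For $|\boldsymbol\xi|=1$, condition (8) lets us solve

$$\varsigma_kR_k^1+c_kR_k^2=\varsigma_kB_k^1,\qquad c_kR_k^1+\varsigma_kR_k^2=B_k^2 .$$

Let $R$ be the matrix obtained by stacking $R_k^1,\ \boldsymbol\xi R_k^2,\ B_k^3$ for all $k$. Extend it to be homogeneous of degree zero in $\boldsymbol\xi$. Then $R$ is smooth for $\boldsymbol\xi\ne0$, and

$$\big(\mathcal E(\boldsymbol\xi)-\mathbf v\cdot\boldsymbol\xi\big)R(\boldsymbol\xi)=B(\boldsymbol\xi).\tag{18}$$

In the variables $(w,y+Rw)$, the symbol becomes the symmetric matrix $\operatorname{diag}(\mathbf v\cdot\boldsymbol\xi,\mathcal E(\boldsymbol\xi))$. So the linearization $\mathcal L$ of (1) about $U$ has a smooth symbolic symmetrizer.

We use the following standard result [15, Ch. IV]. A linear first-order system on $[0,t_*]\times\mathbb T^d$, with smooth coefficients and a smooth symbolic symmetrizer, has a smooth solution for all smooth initial data and right-hand sides.

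### 6.2 Linear stability

Let $\|y\|^2=h^d\sum_j|y_j|^2$. Let $\mathsf T_l$ be the shift in direction $l$, and put $|y|_1^2=\sum_l\|(\mathsf T_l-1)y\|^2$. For operators, $O(h)$ refers to the operator norm. Define

$$(L^n\mathsf e)_j=\sum_mC_m\big(U(t^n,x_j)\big)\,\mathsf e_{j+m},\qquad t^n=n\Delta t .$$

**Lemma C.** There are norms $\|\cdot\|_n$, equivalent to $\|\cdot\|$ uniformly in $n$ and $h$, such that $\|L^n\mathsf e\|_{n+1}\le(1+Ch)\|\mathsf e\|_n$.

*Proof.* In the variables $(w,y)$, and up to $O(h)$, the operator $L^n$ is

$$w\mapsto L_vw,\qquad y\mapsto L_{\mathcal E}\,y-\frac\nu2\sum_lB(\mathbf e_l)(\mathsf T_l-\mathsf T_l^{-1})w .$$

Here $L_v$ and $L_{\mathcal E}$ have the coefficients (17), with $A_l$ replaced by $\mathbf v\cdot\mathbf e_l$ and by $\mathcal E(\mathbf e_l)$.

*Step 1: the diagonal blocks.* Let $L$ be either block. Its coefficients $C_m$ are symmetric and smooth in $x$, and they sum to the identity. By (9), they are uniformly positive definite. We have the identity

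$$|(Ly)_j|^2=\sum_m\langle C_my_{j+m},y_{j+m}\rangle-\sum_m\big\langle C_m(y_{j+m}-(Ly)_j),\ y_{j+m}-(Ly)_j\big\rangle .$$

The last sum is at least $c\sum_l|y_{j+\mathbf e_l}-y_j|^2$ for some $c>0$. Summing over $j$ gives

$$\|Ly\|^2\le(1+Ch)\|y\|^2-c|y|_1^2.\tag{19}$$

*Step 2: a discrete symbol calculus.* Write a grid function as $w(x)=\sum_\theta\hat w(\theta)e^{i\theta\cdot x/h}$, where $\theta\in2\pi h\mathbb Z^d$ modulo $2\pi$. For a symbol $\varrho(x,\theta)$ that is $2\pi$-periodic in $\theta$, set

$$\operatorname{Op}(\varrho)w(x)=\sum_\theta\varrho(x,\theta)\hat w(\theta)e^{i\theta\cdot x/h}.$$

Expanding $\varrho$ in a Fourier series in $x$ gives

$$\|\operatorname{Op}(\varrho)\|\le C\sup_\theta\|\varrho(\cdot,\theta)\|_{C^{d+1}}.\tag{20}$$

Let $\chi(\theta)$ be a smooth periodic cutoff, equal to $1$ near $0$ and supported in $[-\pi/2,\pi/2]^d$ modulo $2\pi$. Write $\sin\theta=(\sin\theta_l)_l$, and take

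$$\varrho^n=\chi(\theta)R(t^n,x,\sin\theta),\qquad \varrho^n(x,0)=0,\qquad \mathcal R^n=\operatorname{Op}(\varrho^n).$$

By (20), $\mathcal R^n$ is uniformly bounded and $\mathcal R^{n+1}-\mathcal R^n=O(h)$. We now drop the index $n$. We claim that

$$\|\varrho(\cdot,\theta+\theta')-\varrho(\cdot,\theta)\|_{C^{d+1}}\,|e^{\pm i\theta_l}-1|\le C|\theta'|.\tag{21}$$

Take $\theta\in[-\pi,\pi]^d$. If $|\theta'|\ge|\theta|/2$, use the boundedness of $\varrho$. Otherwise, use $\nabla_\theta\varrho=O(1/|\theta|)$ along the segment from $\theta$ to $\theta+\theta'$. This proves (21).

The symbols of $L_v$ and $L_{\mathcal E}$ are

$$\ell_v=\ell_0-i\nu\,\mathbf v\cdot\sin\theta,\qquad \ell_{\mathcal E}=\ell_0-i\nu\,\mathcal E(\sin\theta),\qquad \ell_0=1-\nu\sum_l\lambda_l(1-\cos\theta_l).$$

We have $\mathsf T_l^{\pm1}\mathcal R=\operatorname{Op}\big(\varrho(x\pm h\mathbf e_l,\theta)e^{\pm i\theta_l}\big)$. So (20) gives

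$$L_{\mathcal E}\mathcal R=\operatorname{Op}(\ell_{\mathcal E}\varrho)+O(h).$$

Next, $L_v-1$ is a sum of terms $g(x)(\mathsf T_l^{\pm1}-1)$, with $g=\sum_{m\in\mathbb Z^d}\hat g_me^{2\pi im\cdot x}$ smooth and scalar. For such a term,

$$\mathcal R\,g\,(\mathsf T_l^{\pm1}-1)=\sum_m\hat g_me^{2\pi im\cdot x}\operatorname{Op}\big(\varrho(x,\theta+2\pi hm)(e^{\pm i\theta_l}-1)\big).$$

By (20) and (21), removing the shift $2\pi hm$ costs at most $Ch\sum_m|m||\hat g_m|$. Thus

$$\mathcal RL_v=\operatorname{Op}(\varrho\,\ell_v)+O(h).$$

*Step 3: the coupling.* Put $\tilde y=y+\mathcal Rw$. By Step 2 and (18), one time step is, up to $O(h)$,

$$w\mapsto L_vw,\qquad \tilde y\mapsto L_{\mathcal E}\tilde y+\mathcal Gw,$$

where

$$\mathcal G=\operatorname{Op}\big(\varrho\ell_v-\ell_{\mathcal E}\varrho-i\nu B(\sin\theta)\big)=\operatorname{Op}\big(i\nu(\chi-1)B(\sin\theta)\big).$$

The operator $\mathcal G$ is a finite sum of smooth matrices times Fourier multipliers. These multipliers vanish near $\theta=0$, so they are bounded by $C\sum_l|e^{i\theta_l}-1|^2$. Plancherel's theorem and the discrete product rule give

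$$\|\mathcal Gw\|\le C|w|_1,\qquad |\langle\mathcal Gw,\tilde y\rangle|\le C|w|_1\big(|\tilde y|_1+h\|\tilde y\|\big).$$

Also $\|(L_{\mathcal E}-1)\tilde y\|\le C|\tilde y|_1$. Combining these bounds with (19) and Young's inequality gives

$$\|L_{\mathcal E}\tilde y+\mathcal Gw\|^2\le(1+Ch)\|\tilde y\|^2+C_1|w|_1^2,$$

for a constant $C_1>0$. Define

$$\|\mathsf e\|_n^2=(C_1/c)\|w\|^2+\|y+\mathcal R^nw\|^2 .$$

These norms are uniformly equivalent to $\|\cdot\|$, because $\mathcal R^n$ is bounded. Inequality (19) for $L_v$ absorbs the term $C_1|w|_1^2$, and the lemma follows. ∎

### 6.3 The nonlinear error

Fix an integer $M>d/2$. For smooth $V$, define the residual

$$\mathcal N(h,V)=\frac{V(t+\nu h,x)-\mathcal H\big((V(t,x+hm))_m\big)}{\nu h}.$$

It extends smoothly to $h=0$, where it equals $\partial_tV+\sum_lA_l(V)\partial_lV$ by (17).

Insert $V=U+hV_1+\dots+h^MV_M$. The coefficient of $h^0$ vanishes. For $1\le l\le M$, the coefficient of $h^l$ is $\mathcal LV_l$ plus a smooth function determined by $U,V_1,\dots,V_{l-1}$. By Section 6.1, we can successively choose smooth $V_l$, with $V_l(0,\cdot)=0$, that cancel these coefficients. Then $\mathcal N(h,V)=O(h^{M+1})$ uniformly.

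Let $\mathsf e_j^n=U_j^n-V(t^n,x_j)$, so that $\mathsf e^0=0$. Suppose that $\max_j|\mathsf e_j^{n'}|\le h$ for all $n'\le n$, and that $t^{n+1}\le t_*$. At these steps, all values in the stencil of $x_j$ are within $O(h)$ of $U(t^{n'},x_j)$. Hence they are admissible, and (5) follows from (9) for small $h$. The mean value theorem gives

$$\|\mathsf e^{n'+1}-L^{n'}\mathsf e^{n'}\|\le Ch\|\mathsf e^{n'}\|+Ch^{M+2}.$$

Lemma C and the discrete Gronwall inequality yield $\|\mathsf e^{n+1}\|\le Ch^{M+1}$, with $C$ independent of $n$ and $h$. Therefore, for small $h$,

$$\max_j|\mathsf e_j^{n+1}|\le h^{-d/2}\|\mathsf e^{n+1}\|\le Ch^{M+1-d/2}\le h .$$

This closes the induction. Since $V-U=O(h)$, Theorem 3 follows. ∎

## 7. Why the usual source term fails

Our sources differ from the usual ones only by $O(|\Delta U|^2)$, but the difference matters.

Take $N=2$, the classical closure, and a uniform periodic one-dimensional grid. Let $Y_0$ and $Y_1$ be the same in all cells, with $u_0\ne u_1$. Let the volume fraction vary, with $\alpha_{1,j+1}\ne\alpha_{1,j-1}$ for some $j$. On such data, integrating the nonconservative terms along straight segments gives

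$$S_k=(-u_0,\ 0,\ p_1,\ p_1u_0)\,\delta_k.\tag{22}$$

**Proposition 4.** Apply to these data one step of any scheme (3)–(4) with source (22), and suppose that the result is admissible. Then the total mixture entropy strictly decreases, unless every $Y_{k,j}$ is unchanged. For the averaged (Rusanov) scheme it strictly decreases for every $\Delta t>0$ and all speeds $\lambda$, so (6) fails.

*Proof.* The fluxes and the sources (22) telescope, so $\sum_jW_{k,j}$ is conserved for each $k$. The mass-weighted mean of the new $Y_{k,j}$ is therefore $Y_k$. Strict concavity of $s_k$ proves the first statement.

For the averaged scheme, the viscous terms cancel in the following combination:

$$(\alpha_1\rho_1)_j^{n+1}-\rho_1\alpha_{1,j}^{n+1}=-\frac{\Delta t}{2h}\rho_1(u_1-u_0)(\alpha_{1,j+1}-\alpha_{1,j-1}).$$

The right side is nonzero for some $j$, so the density of phase $1$ changes in that cell. ∎
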